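\documentclass[12pt]{amsart}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{url}
\usepackage[margin=1in]{geometry}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{fact}[theorem]{Fact}
\newtheorem{claim}{Claim}
\theoremstyle{definition}
\newtheorem{question}[theorem]{Question}

\newcommand{\R}{\mathbb{R}}

\begin{document}

\title[Countable Borel equivalence relations and $\ell_1$]{A short proof that countable Borel equivalence relations are classifiable by $\ell_1$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Allison answered a question of Hjorth by showing that treeable countable Borel equivalence relations (CBERs) are classifiable by the abelian Polish group $\ell_1$. Frisch and Shinko announced that abelian Polish groups classify all CBERs, and Wang showed that all CBERs are Borel reducible to $\R^\omega/c_0$.

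We give a one-page proof of these statements. The reduction is a single formula: at each node of the binary tree, it records the \emph{Urysohn function} separating the two children of that node. The proof rests on the Lusin--Novikov theorem, and uses no graphs, colorings, free Banach spaces or changes of topology.
\end{abstract}

\maketitle

\section{Introduction}

An equivalence relation is \textbf{classifiable by} a Polish group $G$ when it Borel reduces to the orbit equivalence relation of some Polish space on which $G$ acts continuously. A \textbf{CBER} is a Borel equivalence relation on a standard Borel space whose classes are countable. It is \textbf{treeable} when its classes are the components of an acyclic Borel graph.

Borel actions of countable abelian groups generate only hyperfinite equivalence relations, by a theorem of Gao and Jackson \cite{GaoJackson}. Hjorth wondered whether the countability of the group matters.

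\begin{question}[Hjorth, see \cite{Allison}]
Are the hyperfinite CBERs the only ones that abelian Polish groups can classify?
\end{question}

Since treeable CBERs need not be hyperfinite \cite{JKL}, the main theorem of \cite{Allison} shows that the answer is no.

\begin{theorem}[Allison]\label{thm:treeable}
Each treeable CBER is classifiable by an abelian Polish group, and in fact by $\ell_1$.
\end{theorem}

Allison passes to a locally finite treeing, colors its edges at every scale, and uses the colorings to put a new metric on the edges. Paths then give discrete subsets of a free Banach space, which acts on an Effros space of closed sets. Theorems of Becker--Kechris, Gao--Pestov and Mackey--Hjorth turn this into a continuous action of $\ell_1$.

Two stronger results have appeared since. Frisch and Shinko \cite{FrischShinko} announced that every CBER is classifiable by an abelian Polish group. Wang \cite{Wang} then proved that the universal CBER $E_\infty$ reduces to the coset relation of $c_0$ on $\R^\omega$. We obtain Theorem \ref{thm:treeable} from a direct proof of Wang's theorem, in the following form.

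\begin{theorem}\label{thm:c0}
For every CBER $E$ on a standard Borel space $X$, there is a Borel map $f : X \to [0,1]^{2^{<\omega}}$ such that for all $x, y \in X$,
\[ x \mathrel{E} y \iff f(x) - f(y) \in c_0(2^{<\omega}). \]
Consequently every CBER is classifiable by $c_0$ and by $\ell_1$.
\end{theorem}

What we contribute is the reduction and its verification. Regard $X$ as a subset of $2^\omega$, and give each class a distance with finite balls. At a node $s$ of the binary tree, $f(x)$ compares the distances from $x$ to the two cylinders just above $s$. A finite ball branches at only finitely many nodes, so at almost every node one of these cylinders is far from $x$, and moving $x$ within its class hardly affects the comparison. Conversely, if $f(y)$ is eventually close to $f(x)$, then far out along $x$ the cylinder nearer to $y$ is always the one containing $x$. This forces $x$ to be at finite distance from $y$.

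The tools set out in the preliminaries of \cite{Wang} include the shift of $F_2$ as a model of $E_\infty$, path distances in Borel graphs of bounded degree, and the Kechris--Solecki--Todor\v{c}evi\'c coloring theorem. Our argument needs none of these. It applies to the given relation as it stands, and there is no sequence of scales or colorings to choose. (Our comparison with \cite{Wang} and \cite{FrischShinko} is based on the statements and preliminaries of the former and the announcement of the latter, not on the details of their proofs.)

Several ingredients are borrowed. The ratio $d(x,A)/(d(x,A)+d(x,B))$ is the usual Urysohn function of a metric space, and its slow variation where the denominator is large is familiar from work on the Higson corona \cite{DKU}. Coordinates in $c_0$ made from distances to sets go back to Aharoni \cite{Aharoni}. Reaching $\ell_1$ through a quotient map is also the last step of \cite{Allison}.

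Section \ref{sec:prelim} recalls two textbook facts, Section \ref{sec:main} contains the proof, and Section \ref{sec:remarks} has some remarks. The other theorem of \cite{Allison}, on products of locally compact abelian groups, is independent of Theorem \ref{thm:treeable} and is not treated here.

\section{Preliminaries}\label{sec:prelim}

Every standard Borel space is Borel isomorphic to a Borel subset of $2^\omega$ \cite[Theorem 15.6]{Kechris}. The Lusin--Novikov theorem \cite[Theorem 18.10]{Kechris} says that a Borel subset of $X \times X$ with countable vertical sections is a countable union of graphs of Borel functions with Borel domains. Applying it to a CBER, and extending each function by the identity, gives the following.

\begin{fact}[Lusin--Novikov]\label{fact:LN}
If $E$ is a CBER on $X$, there are Borel maps $g_1, g_2, \ldots : X \to X$ with $[x]_E = \{g_i(x) \mid i \ge 1\}$ for all $x \in X$.
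\end{fact}

We write $c_0$ for the separable Banach space $c_0(2^{<\omega})$. Its elements are the $v \in \R^{2^{<\omega}}$ such that $\{s \mid |v_s| \ge \epsilon\}$ is finite for each $\epsilon > 0$, and it carries the supremum norm. The next fact is classical, and we include the usual proof.

\begin{fact}[Banach--Mazur]\label{fact:BM}
There is a bounded linear surjection $T : \ell_1 \to c_0$.
\end{fact}

\begin{proof}
Take a sequence $(v_n)$ dense in the unit ball of $c_0$, and put $T\lambda = \sum_n \lambda_n v_n$. Every tail of $(v_n)$ is still dense in the ball. So given $\|v\| \le 1$, we can recursively choose $n_0 < n_1 < \cdots$ with $\|v - \sum_{j \le k} 2^{-j} v_{n_j}\| \le 2^{-k-1}$ for all $k$. Then $v = \sum_j 2^{-j} v_{n_j}$ is in the range of $T$.
\end{proof}

\section{Countable Borel equivalence relations}\label{sec:main}

Fix a CBER $E$ on a Borel set $X \subseteq 2^\omega$, and maps $g_i$ as in Fact \ref{fact:LN}.

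\subsection{Distances to cylinders}

Let $d(x,y)$ be the least value of $i_1 + \cdots + i_k$ over all ways of writing
\[ y = g_{i_1} \circ \cdots \circ g_{i_k}(x), \qquad k \ge 0, \]
and let $d(x,y) = \infty$ if there is none. Thus $d(x,y) = 0$ iff $x = y$, and $d(x,y) < \infty$ iff $x \mathrel{E} y$. Concatenating words gives $d(x,z) \le d(x,y) + d(y,z)$. We will not need $d$ to be symmetric. Only finitely many words have a sum of at most $r$, so each ball $\{y \mid d(x,y) \le r\}$ with $r \in \omega$ is finite.

For $s \in 2^{<\omega}$, let $N_s$ be the set of points of $X$ extending $s$, and put
\[ d(x, N_s) = \min\{d(x,z) \mid z \in N_s\}, \qquad d_s(x) = \min\{|s|,\, d(x,N_s)\}, \]
where $\min \emptyset = \infty$. The truncation at $|s|$ serves only to keep $d_s$ finite. Each $d_s$ is Borel, since $d(x,N_s) \le r$ says that one of finitely many Borel maps sends $x$ into $N_s$.

\subsection{The reduction}

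Define $f(x) = (f_s(x))_{s \in 2^{<\omega}}$ by
\[ f_s(x) = \frac{d_{s0}(x)}{d_{s0}(x) + d_{s1}(x)}. \]
The denominator is at least $1$ because $x$ cannot lie in both $N_{s0}$ and $N_{s1}$. So $f$ is a Borel map into $[0,1]^{2^{<\omega}}$.

\begin{claim}\label{claim:forward}
If $x \mathrel{E} y$, then $f(x) - f(y) \in c_0$.
\end{claim}

\begin{proof}
Let $L = \max\{d(x,y), d(y,x)\} < \infty$. Given $s$, write $a, b$ for $d_{s0}(x), d_{s1}(x)$, and $a', b'$ for $d_{s0}(y), d_{s1}(y)$. The triangle inequality gives $|a - a'| \le L$ and $|b - b'| \le L$, whence
\[ |f_s(x) - f_s(y)| = \frac{|(a-a')b' + a'(b'-b)|}{(a+b)(a'+b')} \le \frac{L}{a+b}. \]
It remains to see that for each $r \in \omega$, only finitely many $s$ have $a + b \le r$. If $a + b \le r$ and $|s| \ge r$, then neither $a$ nor $b$ was truncated, so the ball $\{z \mid d(x,z) \le r\}$ meets both $N_{s0}$ and $N_{s1}$. Hence $s$ is the longest common initial segment of two distinct points of this finite ball, which leaves finitely many possibilities.
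\end{proof}

\begin{claim}\label{claim:backward}
If $f(x) - f(y) \in c_0$, then $x \mathrel{E} y$.
\end{claim}

\begin{proof}
Choose an initial segment $u$ of $x$ so long that $|f_s(x) - f_s(y)| < 1/2$ whenever $|s| \ge |u|$. Consider any $s$ with $u \subseteq s \subset x$. Of its two children $s0$ and $s1$, let $t$ be the one that $x$ extends and let $t'$ be the other. As $d_t(x) = 0$, we have
\[ \frac{d_t(y)}{d_t(y) + d_{t'}(y)} = |f_s(x) - f_s(y)| < \frac12, \]
that is, $d_t(y) < d_{t'}(y)$. Both numbers are truncated at the same level, so
\begin{equation}\label{eq:nearer}
d(y, N_t) < d(y, N_{t'}).
\end{equation}

Taking $s = u$ in \eqref{eq:nearer} shows that $d(y,N_u)$ is finite. Pick $z \in N_u$ with $d(y,z) = d(y,N_u)$. If $z \ne x$, take $s$ to be the longest common initial segment of $x$ and $z$. Then $u \subseteq s \subset x$ and $z \in N_{t'}$, so \eqref{eq:nearer} gives the contradiction
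\[ d(y,z) = d(y,N_u) \le d(y,N_t) < d(y,N_{t'}) \le d(y,z). \]
Therefore $z = x$. So $d(y,x)$ is finite, and $x \mathrel{E} y$.
\end{proof}

\begin{proof}[Proof of Theorems \ref{thm:c0} and \ref{thm:treeable}]
By the two claims, $f$ is a Borel reduction of $E$ to the coset relation of $c_0$ on the Polish space $\R^{2^{<\omega}}$. This is the orbit equivalence relation of the continuous action of $c_0$ by translation. With $T$ as in Fact \ref{fact:BM}, the formula $\lambda \cdot w = w + T\lambda$ defines a continuous action of $\ell_1$ with the same orbits. This proves Theorem \ref{thm:c0}, and Theorem \ref{thm:treeable} is the case in which $E$ is treeable.
\end{proof}

\section{Final remarks}\label{sec:remarks}

The map $f$ is an embedding: if $s$ is the longest common initial segment of distinct points $x$ and $y$, then $\{f_s(x), f_s(y)\} = \{0,1\}$. Since $f$ is bounded, the map $(x_n)_n \mapsto (2^{-n} f_s(x_n))_{n,s}$ reduces $E^\omega$ to the coset relation of $c_0(\omega \times 2^{<\omega})$. This recovers the statement $E_\infty^\omega \le_B \R^\omega/c_0$ of \cite{Wang}.

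Our action of $\ell_1$ is not the usual translation action on $\R^\omega$, and it could not be. Wang \cite{Wang} shows that the universal treeable CBER does not reduce to $\R^\omega/\ell_p$ for any $1 \le p < \infty$.

\end{document}
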